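\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corx}[theoremx]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\O{\mathcal{O}}
\def\b{\mathbf{b}}
\def\c{\mathbf{c}}
\def\k{\mathbf{k}}
\def\s{\mathbf{s}}
\def\o{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[The Integral Lefschetz Map]{The Integral Lefschetz Map of a Monomial Complete Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A monomial complete intersection fails the weak Lefschetz property in characteristic $p$ exactly when multiplication by the sum of the variables, taken over $\Z$, has $p$-torsion in its cokernel. These primes were recently determined by Kyomuhangi, Marangone, Raicu, and Reed, and by LaClair. In this paper, we compute the order of the torsion, that is, the greatest common divisor of the maximal minors. The formula holds for any number of variables, any exponents, any degree, and any power of the linear form. In three variables we obtain the entire Smith normal form, and with it the cokernel of the Carlitz matrices, which Kuperberg asked for. In any number of variables we obtain the Smith normal form at every prime $p$ for which the socle degree is at most $2p^2-2$.
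\end{abstract}

\maketitle

\section{Introduction}

For $n\geq1$ and $\c\in\Z_{\geq1}^n$, put
\[
A_\c:=\frac{\Z[x_1,\ldots,x_n]}{(x_1^{c_1},\ldots,x_n^{c_n})},\qquad \ell:=x_1+\cdots+x_n,\qquad \sigma:=\sum_{i=1}^n(c_i-1).
\]
By theorems of Stanley \cite{Sta80} and Watanabe \cite{Wat87}, the map
\begin{equation}\label{eq:map}
\times\ell:[A_\c]_{j-1}\to[A_\c]_j
\end{equation}
has maximal rank over $\Q$. Let $G_j(\c)$ denote the torsion subgroup of its cokernel. The order of $G_j(\c)$ is the greatest common divisor of the maximal minors of \eqref{eq:map}. The \emph{weak Lefschetz property} (WLP) can be tested on $\ell$ \cite{MMN11}, so it fails in characteristic $p$ if and only if $p$ divides some $|G_j(\c)|$.

The question of which primes occur was studied for special families in \cite{LZ10,BK11,KV14} and was settled in 2026. Kyomuhangi, Marangone, Raicu, and Reed computed the rank of \eqref{eq:map} modulo $p$ \cite{KMRR26a} and deduced a numerical criterion for the WLP \cite{KMRR26b}. LaClair \cite{LaC26} described the same locus as a union of taxicab balls. To state his result, put
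\[
\Gamma_n:=\{\b\in\Z_{\geq0}^n:\norm{\b}_1\text{ is even and }2\max_i b_i\leq\norm{\b}_1\},\qquad r_q:=(n-2)(q-1)-1,
\]
and let $\dist_q(\c)$ be the taxicab distance from $\c$ to $q(\o+\Gamma_n)$, where $\o=(1,\ldots,1)$. For $n\geq3$, the WLP fails in characteristic $p$ if and only if $\dist_q(\c)\leq r_q$ for some $q=p^e$ with $e\geq1$.

Ranks modulo $p$ give the number of generators of the $p$-part of $G_j(\c)$, but not its size. Over $\Z$, Wilson \cite{Wil90} determined the groups for $\c=(2,\ldots,2)$, and Proctor \cite{Pro90} evaluated the determinants of the square middle maps. For $n=3$ this determinant counts plane partitions in a box \cite{LZ10}, and the middle map reduces to a Carlitz matrix of binomial coefficients \cite{CGJL11}. Kuperberg asked for the cokernel of that matrix; see \cite[Problem 5]{Pro99} and \cite{Kup02}. Chen, Guo, Jin, and Liu \cite{CGJL11} reduced the other degrees for $n=3$ to the middle one, and left its Smith normal form open.

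In this paper, we compute $|G_j(\c)|$ in all cases. Write $[a]_t:=(t^a-t^{-a})/(t-t^{-1})$, and define the Clebsch--Gordan multiplicities $m_\k(a)\geq0$ by
\[
[k_1]_t\cdots[k_n]_t=\sum_{a\geq1}m_\k(a)\,[a]_t .
\]
Thus $m_\k(a)$ is the number of Jordan blocks of size $a$ of $\ell$ on $A_\k\otimes\Q$, which is a first difference of the Hilbert function. For a prime power $q$ and integers $a\geq1$ and $\omega\geq0$, put
\begin{equation}\label{eq:nu}
\nu_{q,a}(\c,\omega):=\sum_{\k}\ \sum_{r\geq0}m_\k(a)\;m_{\s(\k)}\bigl(\omega+q(a+1+2r)\bigr).
\end{equation}
Here $\k$ runs over the at most $2^n$ vectors in $\Z_{\geq1}^n$ with $|c_i-qk_i|<q$ for all $i$, and $\s(\k)$ has entries $s_i:=q-|c_i-qk_i|$. These vectors correspond to the $q$-reductions of \cite{KMRR26b}.

Our main result is the following.

\begin{theoremx}\label{thm:A}
Let $\c\in\Z_{\geq1}^n$, $j\in\Z$, and $\omega:=|\sigma+1-2j|$. For every prime $p$,
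\[
v_p\,|G_j(\c)|=\sum_{e\geq1}\ \sum_{a\geq1}a\,\nu_{p^e,a}(\c,\omega).
\]
\end{theoremx}

Since $A_\c/(\ell^d)\cong A_{(\c,d)}/(\ell)$, Theorem~\ref{thm:A} also gives the greatest common divisor of the maximal minors of $\times\ell^d$ for every $d$. All of its terms are non-negative, and asking whether one is non-zero recovers LaClair's balls, now in each degree.

\begin{corx}\label{cor:B}
For $n\geq3$, the map \eqref{eq:map} fails to have maximal rank in characteristic $p$ if and only if $\dist_q(\c)\leq r_q-\omega$ for some $q=p^e$ with $e\geq1$.
\end{corx}

Corollary~\ref{cor:B} concerns only ranks modulo $p$, so in principle it can also be extracted from \cite{KMRR26a}. Our last result determines the group itself in two ranges.

\begin{theoremx}\label{thm:C}
Keep the notation of Theorem~\ref{thm:A}.
\begin{enumerate}
\item Let $n=3$. For $h\geq0$, let $g_h$ be the product with one factor $p$ for each prime power $q=p^e$ satisfying $\dist_q(\c)\leq q-2-h$. Then
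\[
G_j(\c)\cong\bigoplus_{i\geq0}\Z/g_{\omega+2i}\Z .
\]
\item Let $n$ be arbitrary. If $\sigma\leq2p^2-2$, then the $p$-part of $G_j(\c)$ is isomorphic to
\[
\bigoplus_{a\geq1}(\Z/p^a\Z)^{\nu_{p,a}(\c,\omega)}.
\]
\end{enumerate}
\end{theoremx}

Taking $\c=(a+b,a+c,b+c)$ and $\omega=0$ in (1) gives the cokernel of the Carlitz matrix. This answers the first half of \cite[Problem 5]{Pro99}; we do not address the second half, which asks for an interpretation in terms of tilings. For $n\geq4$ and $\sigma>2p^2-2$, we determine the order of the $p$-part of $G_j(\c)$, but not its decomposition into cyclic groups.

The proof of Theorem~\ref{thm:A} has three steps. First, an explicit operator shows that some of Green's relations \cite{Gre62} for tensor products of Jordan blocks in characteristic $p$ already hold over $\Z_{(p)}$. Second, we show that kernel elements lift along the exact sequences defined by this operator, so that the length of the torsion is additive on them. Third, we pass from $p^e$ to $p^{e-1}$ by shrinking a lattice without changing the kernel, and we compute the resulting change in length. The next section carries out these steps and then deduces Corollary~\ref{cor:B} and Theorem~\ref{thm:C}.

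\section{Results}

We first fix notation. The Clebsch--Gordan rule shows that, for $\b\in\Z_{\geq0}^n$ and $a\geq1$,
\begin{equation}\label{eq:CG}
m_{\o+\b}(a)>0\iff a-1\equiv\norm{\b}_1\pmod 2\ \text{ and }\ 2\max_i b_i-\norm{\b}_1\leq a-1\leq\norm{\b}_1 .
\end{equation}
In particular, $\b\in\Gamma_n$ if and only if $m_{\o+\b}(1)>0$.

Fix a prime $p$, and put $\O:=\Z_{(p)}$ and $y^{(k)}:=y^k/k!$. For $c\geq1$, let $\delta_c$ be the $\O$-span of $y^{(0)},\ldots,y^{(c-1)}$, with the operator $\partial=d/dy$. We give $y^{(k)}$ the \emph{weight} $c-1-2k$.

A \emph{lattice} is a weight-graded free $\O$-module $X=\bigoplus_iX^i$ of finite rank, with an operator $\partial$ raising weights by $2$, such that $X\otimes\Q$ is a direct sum of modules $\delta_c\otimes\Q$. Maps of lattices preserve weights and commute with $\partial$. On a tensor product, which we write as $XY$, weights add and $\partial$ acts by the Leibniz rule. We regard its elements as polynomials in several variables. Let $K$ be the split Grothendieck ring of lattices, an integral form of the representation ring used in \cite{HM93,KMRR26a,LaC26}. In $K$ we put $\delta_0:=0$ and $\delta_{-c}:=-\delta_c$. We call a lattice \emph{$b$-bounded} if it is a tensor product of lattices $\delta_c$ with $c\leq b$.

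For a lattice $X$ and $\omega\geq0$, define
\[
P(X):=\ker\partial,\qquad C_\omega(X):=X^{\omega+1}/\partial X^{\omega-1}.
\]
The module $C_\omega(X)$ is finite, and we denote its length by $\tau_\omega(X)$.

\begin{lemma}\label{lem:dual}
If $\omega=|\sigma+1-2j|$, then $G_j(\c)\otimes\O\cong C_\omega(\delta_{c_1}\cdots\delta_{c_n})$.
\end{lemma}

\begin{proof}
The involution $x^\alpha\mapsto x^{\c-\o-\alpha}$ shows that the matrices of \eqref{eq:map} for $j$ and for $\sigma+1-j$ are transposes of each other. So we may assume $\omega=\sigma+1-2j$. In the basis of divided power monomials, the matrix of $\partial$ from degree $j$ (weight $\omega-1$) to degree $j-1$ (weight $\omega+1$) is the transpose of \eqref{eq:map}.
\end{proof}

\begin{ex}
Let $\c=(4,4,4,4)$ and $j=7$, so that $\omega=1$. The non-zero terms of Theorem~\ref{thm:A} are
\[
\nu_{2,1}=m_{(2,2,2,2)}(1)\,m_{(2,2,2,2)}(5)=2,\qquad \nu_{4,1}=m_\c(9)=6,\qquad \nu_{5,1}=m_\c(11)=3 .
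\]
Hence $|G_7(\c)|=2^8\cdot5^3$, although the corank modulo $2$ is only $6$.

For $\c=(8,6,6)$ and $\omega=0$, the prime powers with $\dist_q(\c)\leq q-2$ are $q=3,7,8,9$, at distances $1,3,4,7$. Theorem~\ref{thm:C} gives $\Z/126\Z\oplus\Z/14\Z$, in agreement with the computation for a $4\times4\times2$ box in \cite{CGJL11}.
\end{ex}

From now on, $q$ denotes one of $p,p^2,\ldots$, and $Q$ denotes one of $1,p,p^2,\ldots$. We will use Berthelot's partial divided powers \cite{Ber96}. For $k=aQ+r$ with $0\leq r<Q$, put $y^{\{k\}}:=y^{(r)}(y^{(Q)})^a$. Up to a unit,
\[
y^{\{k\}}=y^k/p^{\psi_Q(k)},\qquad\text{where}\quad\psi_Q(k):=\sum_{q\leq Q}\lfloor k/q\rfloor .
\]
Since $\psi_Q$ is superadditive, these elements span a ring $R_Q$. It is stable under $\partial$, and it contains $y^{(k)}$ for $k<pQ$. Let $\delta_M^Q\subseteq\delta_M$ be the lattice of elements of $R_Q$ of degree less than $M$. Then $\delta_M^Q=\delta_M$ for $M\leq pQ$. As before, we put $\delta_0^Q:=0$ and $\delta^Q_{-M}:=-\delta_M^Q$.

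\begin{lemma}\label{lem:kernel}
If $N$ is $pQ$-bounded, then $P(\delta_M^QN)=P(\delta_MN)$.
\end{lemma}

\begin{proof}
An element $f(y,\mathbf z)\in P(\delta_MN)$ is invariant under simultaneous translation of all variables, so $f(y,\mathbf z)=f(0,\mathbf z-y\o)$. The polynomial $f(0,\mathbf z)\in N$ is an $\O$-combination of products of elements $z_i^{(k)}$ with $k<pQ$. For such $k$, the polynomial $(z_i-y)^{(k)}=\sum_lz_i^{(k-l)}(-y)^{(l)}$ has coefficients in the ring $R_Q$. Hence $f\in R_Q\otimes N$.
\end{proof}

\subsection{Green's Relations}

Write elements of $R_Q\otimes\delta_{Q+1}$ as polynomials $g(y,w)$, and put $x:=w-y$ and $\mu(g):=g(y,y)$. If $\mu(g)=0$, we define
\[
\Theta g:=\frac{\partial g}{\partial w}-\frac{Q\,g}{w-y}.
\]
Since $\partial x=0$, both $\mu$ and $\Theta$ commute with $\partial$. Let $Z_M$ be the kernel of $\mu$ on $\delta_M^Q\delta_{Q+1}$.

\begin{lemma}\label{lem:theta}
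For $M\geq1$, there is an exact sequence of lattices
\begin{equation}\label{eq:first}
0\to Z_M\to\delta_M^Q\delta_{Q+1}\xrightarrow{\ \mu\ }\delta_{M+Q}^Q\to0 .
\end{equation}
For $M\geq Q$, there is an exact sequence of lattices
\begin{equation}\label{eq:second}
0\to\delta_{M-Q}^Q\xrightarrow{\ x^{(Q)}\ }Z_M\xrightarrow{\ \Theta\ }\delta_M^Q\delta_{Q-1}\to0 .
\end{equation}
For $M<Q$, the map $\Theta$ embeds $Z_M$ in $\delta_M\delta_{Q-1}$ with torsion-free cokernel.
\end{lemma}

\begin{proof}
The map $\mu$ is onto because $\mu(y^{\{k\}}w^{(Q)})=y^{\{k+Q\}}$ and $\mu(w^{(k)})=y^{\{k\}}$ for $k<Q$. The lattice $\delta_{M+Q}$ is generated by its element of top degree, subject only to $\partial^{M+Q}=0$. Lifting this element splits \eqref{eq:first} over $\Q$, so $Z_M$ is a lattice. If $M+Q\leq pQ$, the same argument splits \eqref{eq:first} over $\O$.

We first study $\Theta$ with no bound on the degree in $y$. The elements $x^{(0)},\ldots,x^{(Q)}$ form an $R_Q$-basis of $R_Q\otimes\delta_{Q+1}$, and the kernel of $\mu$ is spanned by the $x^{(k)}$ with $k\geq1$. The map $\Theta$ is $R_Q$-linear, and
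\[
\Theta x^{(k)}=\Bigl(1-\frac Qk\Bigr)x^{(k-1)} .
\]
The scalar is a unit of $\O$ for $1\leq k<Q$, and it is zero for $k=Q$. Hence $\Theta$ maps $\ker\mu$ onto $R_Q\otimes\delta_{Q-1}$, with kernel $R_Qx^{(Q)}$. It does not raise the degree in $y$.

It remains to check surjectivity in \eqref{eq:second}. Let $M\geq Q$ and $h\in\delta_M^Q\delta_{Q-1}$. Choose $g$ with $\Theta g=h$ whose degree $d$ in $y$ is minimal. Suppose that $d\geq M$, and let $y^{\{d\}}G(w)$ be the leading term of $g$. The coefficient of $y^{\{d\}}$ in $\Theta g$ is $G'(w)$, so $G$ is a constant. Subtracting $(-1)^QG\,y^{\{d-Q\}}x^{(Q)}$ from $g$ then lowers $d$, which is a contradiction.

Finally, for $M<Q$ the sublattice $Z_M$ is saturated in $Z_Q$, and $\Theta:Z_Q\to\delta_Q\delta_{Q-1}$ is an isomorphism by \eqref{eq:second}.
\end{proof}

\begin{lemma}\label{lem:split}
Let $r,s\geq1$. If $p\nmid\binom{r+s-1}{r}$, then the map $\delta_r\to\delta_{r+s-1}\delta_s$ sending $f(y)$ to $f(y)x^{(s-1)}$ is a split injection.
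\end{lemma}

\begin{proof}
Give $\delta_c$ the perfect pairing with $\langle y^{(i)},y^{(c-1-i)}\rangle=(-1)^i$ and all other values zero. The operator $\partial$ is skew-adjoint for this pairing and for the induced pairing on tensor products. So the pairing on $\delta_{r+s-1}\delta_s$ pulls back to a scalar multiple of the pairing on $\delta_r$. Expanding $x^{(s-1)}$ shows that the scalar is
\[
\langle x^{(s-1)},\,y^{(r-1)}x^{(s-1)}\rangle=\sum_{l=0}^{s-1}\binom{r-1+l}{l}=\binom{r+s-1}{r}.
\]
When this is a unit, the orthogonal complement of the image gives the splitting.
\end{proof}

Over a field of characteristic $p$, the relations in the next proposition go back to Green \cite{Gre62}.

\begin{prop}\label{prop:green}
For $1\leq c\leq(p-1)Q$, the lattice $\delta_{c+Q}$ is a direct summand of $\delta_c\delta_{Q+1}$, and in $K$ we have
\begin{equation}\label{eq:green}
\delta_c(\delta_{Q+1}-\delta_{Q-1})=\delta_{c+Q}+\delta_{c-Q}.
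\end{equation}
Moreover, $\Theta:Z_{Q+1}\to\delta_{Q+1}\delta_{Q-1}$ has a section $\iota$.
\end{prop}

\begin{proof}
We saw above that $\delta_c\delta_{Q+1}\cong\delta_{c+Q}\oplus Z_c$.

\underline{Case 1.} Suppose that $c\geq Q$. It suffices to show that \eqref{eq:second} splits for $Q\leq M<pQ$. For $M=Q$ there is nothing to prove. Otherwise $\binom MQ$ is a unit by Lucas's theorem, and Lemma~\ref{lem:split} applies with $r=M-Q$ and $s=Q+1$. Taking $M=Q+1$ gives $\iota$ when $Q>1$. When $Q=1$, the target of $\Theta$ is zero.

\underline{Case 2.} Suppose that $c<Q$. Since $\binom{Q-1}{Q-c}$ is a unit, Lemma~\ref{lem:split} gives $\delta_c\delta_{Q-1}\cong\delta_{Q-c}\oplus Y$ for some lattice $Y$. Over $\Q$, the lattice $\delta_c\delta_{Q+1}$ is generated under $\partial$ by elements of weight at most $c-Q-1$, and hence so is its summand $Z_c$. All weights of $\delta_{Q-c}$ are larger than this, so $\Theta Z_c\subseteq Y$. Both have rank $(c-1)Q$, and $\Theta Z_c$ is saturated by Lemma~\ref{lem:theta}. Thus $Z_c\cong Y$, which gives \eqref{eq:green}.
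\end{proof}

\subsection{Lifting Kernel Elements}

The sequences \eqref{eq:first} and \eqref{eq:second} need not split for large $M$. We show that they nevertheless remain exact on kernels. For $Q=1$, the argument is the classical construction of $\mathrm{SL}_2$-covariants from brackets.

Write $y,w_1,\ldots,w_r$ for the variables of $\delta_M\delta_{Q+1}^r$, and let $\mu_r$ be the substitution $w_1=\cdots=w_r=y$.

\begin{prop}\label{prop:lift}
If $N$ is $pQ$-bounded, $M\geq1$, and $r\geq0$, then
\[
\mu_r:P(\delta_M\delta_{Q+1}^rN)\to P(\delta_{M+rQ}N)
\]
is surjective.
\end{prop}

\begin{proof}
The statement passes to direct summands of $N$. By Proposition~\ref{prop:green}, we may therefore assume that $N=\delta_{Q+1}^kN'$ with $N'$ a $Q$-bounded lattice. We use induction on $Q$ and then on $k$, for all $M$, $r$, and $N'$ at once.

Let $k=0$. If $Q=1$, then $N=\delta_1$, and the target consists of the constants. If $Q>1$, we lift using the statement for $Q/p$ with $pr$ new variables. We then identify these variables in groups of $p$, which maps each factor $\delta_{Q/p+1}^p$ into $\delta_{Q+1}$.

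Let $k>0$, and write $N=\delta_{Q+1}N_1$, with $w$ the variable of the first factor. We may assume that $r\geq1$. Let $f\in P(\delta_{M+rQ}\delta_{Q+1}N_1)$. By Lemma~\ref{lem:kernel}, the variable $y$ enters $f$ through $R_Q$, so Lemma~\ref{lem:theta} applies to $f$. We modify $f$ by elements of the image of $\mu_r$ in three steps.

\textbf{Step 1.} The polynomial $f|_{w=y}$ lies in $P(\delta_{M+(r+1)Q}N_1)$. By induction, it lifts to an element $g$ with $r+1$ new variables, the last of which we name $w$. Replacing $f$ by $f-\mu_rg$, we may assume that $f|_{w=y}=0$.

\textbf{Step 2.} Now $\Theta f\in P(\delta_{M+rQ}\delta_{Q-1}N_1)$. By induction, $\Theta f=\mu_rh$ for some $h\in P(\delta_M\delta_{Q+1}^r\delta_{Q-1}N_1)$. Apply $\iota$ to $h$ in the variables $(w_r,w)$. This gives $g\in P(\delta_M\delta_{Q+1}^r\delta_{Q+1}N_1)$ with
\[
g|_{w=w_r}=0,\qquad \frac{\partial g}{\partial w}-\frac{Q\,g}{w-w_r}=h .
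\]
Thus $\mu_rg$ vanishes for $w=y$, and $\Theta(\mu_rg)=\Theta f$. Subtracting it, we may also assume that $\Theta f=0$.

\textbf{Step 3.} By \eqref{eq:second}, $f=f'\cdot(w-y)^{(Q)}$ with $f'\in P(\delta_{M+(r-1)Q}N_1)$. By induction, $f'=\mu_{r-1}g'$ for some $g'\in P(\delta_M\delta_{Q+1}^{r-1}N_1)$. Then $g'\cdot(w-w_r)^{(Q)}$ is a lift of $f$.
\end{proof}

\begin{lemma}\label{lem:add}
If $N$ is $pQ$-bounded, $M\geq1$, and $\omega\geq0$, then
\[
\tau_\omega(\delta_M^Q\delta_{Q+1}N)=\tau_\omega(\delta_{M+Q}^QN)+\tau_\omega(\delta_M^Q\delta_{Q-1}N)+\tau_\omega(\delta_{M-Q}^QN).
\]
\end{lemma}

\begin{proof}
For $M<Q$, this follows from \eqref{eq:green}. Let $M\geq Q$, and tensor \eqref{eq:first} and \eqref{eq:second} with $N$. By the snake lemma, $\tau_\omega$ is additive on these sequences provided that $\mu$ and $\Theta$ are surjective on $P$. By Lemma~\ref{lem:kernel}, we may ignore the superscripts $Q$ when checking this.

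For $\mu$, surjectivity is Proposition~\ref{prop:lift} with $r=1$. If $M=Q$, then $\Theta$ is an isomorphism. If $M>Q$, lift a given $h\in P(\delta_M\delta_{Q-1}N)$ to $P(\delta_{M-Q}\delta_{Q+1}\delta_{Q-1}N)$, apply $\iota$ in the variables $(w_1,w)$, and put $w_1=y$. As in Step 2 above, the result is a preimage of $h$ in $P(Z_MN)$.
\end{proof}

\subsection{The Order of the Torsion}

We encode \eqref{eq:nu} by Laurent polynomials in two variables $t$ and $u$. For an integer $c=aq+s$ with $0\leq s\leq q$, put
\[
\gamma_q(c):=[s]_t[a+1]_u+[q-s]_t[a]_u .
\]
The two possible representations of a multiple of $q$ give the same value. We have $\gamma_q(-c)=-\gamma_q(c)$, and $\gamma_q(c)=[c]_t$ for $|c|\leq q$. Define $\gamma_q^Q(M):=\gamma_q(M)$ if $q\leq Q$, and $\gamma_q^Q(M):=[M]_t$ if $q>Q$. Then $\gamma_q^Q(M)=\gamma_q(M)$ for $|M|\leq pQ$.

\begin{lemma}\label{lem:char}
For all $q$, $Q$, and $M\in\Z$,
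\[
\gamma_q^Q(M)\bigl(\gamma_q(Q+1)-\gamma_q(Q-1)\bigr)=\gamma_q^Q(M+Q)+\gamma_q^Q(M-Q).
\]
\end{lemma}

\begin{proof}
The second factor on the left equals $t^Q+t^{-Q}$ if $q>Q$, and it equals $u^{Q/q}+u^{-Q/q}$ if $q\leq Q$. Now apply the identity $[a]_z(z^b+z^{-b})=[a+b]_z+[a-b]_z$.
\end{proof}

Fix $\omega\geq0$. For $F=\sum_{a\geq1}F_a(t)[a]_u$, let $\lambda_{q,a}(F)$ be the coefficient of $t^\omega$ in
\[
\frac{t^{-qa}F_a(t)}{[q]_t}=(t-t^{-1})F_a(t)\sum_{r\geq0}t^{-q(a+1+2r)},
\]
and put $\Lambda_q(F):=\sum_aa\,\lambda_{q,a}(F)$. For $c\geq1$, we can write $\gamma_q(c)$ as the sum of $[\,q-|c-qk|\,]_t[k]_u$ over all $k\geq1$ with $|c-qk|<q$. Expanding the product gives
\begin{equation}\label{eq:lambda}
\lambda_{q,a}\bigl(\gamma_q(c_1)\cdots\gamma_q(c_n)\bigr)=\nu_{q,a}(\c,\omega).
\end{equation}

\begin{prop}\label{prop:main}
Let $N=\delta_{c_1}\cdots\delta_{c_n}$ be $pQ$-bounded, and let $M\geq1$. Then
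\[
\tau_\omega(\delta_M^QN)=\sum_q\Lambda_q\bigl(\gamma_q^Q(M)\,\gamma_q(c_1)\cdots\gamma_q(c_n)\bigr).
\]
\end{prop}

\begin{proof}
We use induction on $Q$.

\textbf{Claim 1.} It suffices to treat the case in which $N$ is $Q$-bounded.

\textit{Proof of Claim 1.} By Proposition~\ref{prop:green} and Lemma~\ref{lem:char}, neither side changes if we replace a factor $\delta_{c+Q}$ of $N$ by $\delta_c\delta_{Q+1}-\delta_c\delta_{Q-1}-\delta_{c-Q}$. Repeating this for the factors with $c>1$, we reduce to $N=\delta_{Q+1}^kN'$ with $N'$ a $Q$-bounded lattice. By Lemmas~\ref{lem:add} and~\ref{lem:char}, the two sides satisfy the same recursion, and this recursion lowers $k$.

\textbf{Claim 2.} The formula holds if $Q=1$ and $N=\delta_1$.

\textit{Proof of Claim 2.} The lattice $\delta_M^1$ has basis $1,y,\ldots,y^{M-1}$. Hence $\tau_\omega(\delta_M^1)=v_p(j)$ if $j:=(M-\omega)/2$ is a positive integer, and it is zero otherwise. On the other side, $\Lambda_q([M]_t)$ is $1$ if $j$ is a positive multiple of $q$, and it is zero otherwise.

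\textbf{Claim 3.} The formula holds if $Q>1$ and $N$ is $Q$-bounded.

\textit{Proof of Claim 3.} Put $X':=\delta_M^{Q/p}N\subseteq X:=\delta_M^QN$. The formula holds for $X'$ by induction. The right-hand sides for $X'$ and $X$ differ only in the term $q=Q$. Put $f(t):=\prod_i[c_i]_t=\prod_i\gamma_Q(c_i)$. We must show that
\begin{equation}\label{eq:goal}
\tau_\omega(X')-\tau_\omega(X)=\Lambda_Q\bigl(f\cdot([M]_t-\gamma_Q(M))\bigr).
\end{equation}

Let $e_i$ be the length of $X^i/X'^{\,i}$. By Lemma~\ref{lem:kernel}, $P(X')=P(X)$. Hence $\partial X^{\omega-1}/\partial X'^{\,\omega-1}$ has length $e_{\omega-1}$, and the left side of \eqref{eq:goal} equals $e_{\omega-1}-e_{\omega+1}$. Write $M=aQ+s$ with $1\leq s\leq Q$. Since $\psi_Q(k)-\psi_{Q/p}(k)=\lfloor k/Q\rfloor$, the number $e_{\omega-1}-e_{\omega+1}$ is the coefficient of $t^\omega$ in
\[
f\cdot(t-t^{-1})\sum_{k=0}^{M-1}\Bigl\lfloor\frac kQ\Bigr\rfloor t^{M-1-2k}=f\cdot\Bigl(\sum_{r=1}^at^{M-2rQ}-a\,t^{-M}\Bigr).
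\]
The right side of \eqref{eq:goal} is the coefficient of $t^\omega$ in $f$ times
\begin{align*}
&\frac{t^{-Q}[M]_t-(a+1)\,t^{-Q(a+1)}[s]_t-a\,t^{-Qa}[Q-s]_t}{[Q]_t}\\
&\qquad=\frac{t^{M-Q}-t^{M-Q-2aQ}-a\,t^{-M}(t^Q-t^{-Q})}{t^Q-t^{-Q}}=\sum_{r=1}^at^{M-2rQ}-a\,t^{-M}.
\end{align*}
The two expressions agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose $Q$ with $pQ\geq\max_ic_i$, and take $M=1$ in Proposition~\ref{prop:main}. The result follows from Lemma~\ref{lem:dual} and \eqref{eq:lambda}.
\end{proof}

\subsection{The Locus in Each Degree}

We now determine when the contribution of $q$ to Theorem~\ref{thm:A} is non-zero.

\begin{proof}[Proof of Corollary~\ref{cor:B}]
We show that $\nu_{q,a}(\c,\omega)>0$ for some $a$ if and only if $\dist_q(\c)\leq r_q-\omega$. Call a pair $(\k,a)$ with $\k\in\Z_{\geq1}^n$ \emph{admissible} if
\begin{equation}\label{eq:adm}
m_\k(a)>0\quad\text{and}\quad\norm{\c-q\k}_1+q(a-1)\leq r_q-\omega .
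\end{equation}
If $|c_i-qk_i|<q$ for all $i$, then the largest $h$ with $m_{\s(\k)}(h)>0$ is $n(q-1)+1-\norm{\c-q\k}_1$. The inequality in \eqref{eq:adm} says precisely that $\omega+q(a+1)$ is at most this number.

Suppose that $\nu_{q,a}(\c,\omega)>0$. Then some pair $(\k,a)$ is admissible. We adjust $\b':=\k-\o$ as in \cite{LaC26}. If $\b'\in\Gamma_n$, put $\b:=\b'$. Otherwise, let $\b$ be obtained by lowering a largest entry of $\b'$ by $\max(2\max_ib'_i-\norm{\b'}_1,\,1)$. Then $\b\in\Gamma_n$, and $\norm{\b'-\b}_1\leq a-1$ by \eqref{eq:CG}. Hence $\norm{\c-q(\o+\b)}_1\leq r_q-\omega$.

Conversely, suppose that $\dist_q(\c)\leq r_q-\omega$. Then there is an admissible pair with $a=1$. Among all admissible pairs, choose $(\k,a)$ with $\norm{\c-q\k}_1$ minimal. If $|c_i-qk_i|\geq q$ for some $i$, move $k_i$ one step towards $c_i/q$. The new vector $\k'$ has positive entries, and its distance $\norm{\c-q\k'}_1$ is smaller by $q$. Since $[k_i]_t$ occurs in $[k_i']_t[2]_t$, we have $m_{\k'}(a')>0$ for some $a'=a\pm1$. This contradicts minimality, so $\k$ occurs in \eqref{eq:nu}.

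The integer $h:=\omega+q(a+1)$ exceeds every entry of $\s(\k)$, and it satisfies the upper bound above. Since $\omega\equiv\sigma+1$ and $a-1\equiv\norm{\k}_1-n$ modulo $2$, it also has the parity of that bound. By \eqref{eq:CG}, $m_{\s(\k)}(h)>0$, and so $\nu_{q,a}(\c,\omega)>0$.
\end{proof}

The smallest value of $\omega$ is $0$ or $1$, and it is congruent to $r_q-\dist_q(\c)$ modulo $2$. For this value the condition reads $\dist_q(\c)\leq r_q$. The vector $\b$ found above also satisfies $c_i-q(1+b_i)\geq1-q$ for all $i$. We therefore recover the main theorem of \cite{LaC26}, including its restriction to positive-orthant balls.

\subsection{Smith Normal Forms}

For $n=3$, the orders in all degrees determine the groups. This rests on the following property of Toeplitz matrices, which was proved in \cite{CGJL11} using the Littlewood--Richardson rule. We include a short proof.

\begin{lemma}\label{lem:hankel}
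Let $h_0,h_1,\ldots$ be integers, and let $k\leq U,V$. The ideal generated by the $k\times k$ minors of $(h_{\alpha+\beta})_{0\leq\alpha<U,\ 0\leq\beta<V}$ depends only on $k$, the sequence $h$, and $U+V$.
\end{lemma}

\begin{proof}
Let $\phi$ be the linear functional with $\phi(t_1^{e_1}\cdots t_k^{e_k})=h_{e_1}\cdots h_{e_k}/k!$. The minor with rows $\alpha_1,\ldots,\alpha_k$ and columns $\beta_1,\ldots,\beta_k$ equals
\[
\phi\bigl(\det(t_i^{\alpha_l})\det(t_i^{\beta_l})\bigr)=\pm\phi(\Delta^2SS'),
\]
where $\Delta$ is the Vandermonde determinant and $S,S'$ are Schur polynomials. As the rows vary, $S$ runs through a $\Z$-basis of the symmetric polynomials of degree at most $U-k$ in each variable. This group is also spanned by the products of at most $U-k$ elementary symmetric polynomials. The same holds for $S'$ with $V$ in place of $U$. Hence the products $SS'$ span the symmetric polynomials of degree at most $U+V-2k$ in each variable.
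\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
We first evaluate \eqref{eq:nu} for $n=3$. Since $m_{\s(\k)}(h)=0$ for $h>3q-2$, only $a=1$ and $r=0$ contribute. A contributing $\k$ satisfies $\k-\o\in\Gamma_3$ and $\norm{\c-q\k}_1\leq q-2-\omega$. There is at most one such $\k$, because distinct points of $q(\o+\Gamma_3)$ are at distance at least $2q$. For this $\k$ we have $m_\k(1)=1$.

The multiplicity $m_{\s(\k)}(\omega+2q)$ is the first difference of the Hilbert function of $A_{\s(\k)}$ in degree $i:=(q-2-\omega-\dist_q(\c))/2$. This degree is smaller than every entry of $\s(\k)$, so the difference is $i+1$. Thus $\nu_{q,a}=0$ for $a\geq2$, and
\begin{equation}\label{eq:three}
\nu_{q,1}(\c,\omega)=\tfrac12\max\bigl(0,\;q-\omega-\dist_q(\c)\bigr).
\end{equation}

We may assume that $c_3\geq c_1,c_2$ and $\omega=2j-\sigma-1$. Then $G_j(\c)$ is the degree $j$ part of $\Z[x,y]/(x^{c_1},y^{c_2},(x+y)^{c_3})$. It is presented by the Toeplitz matrix
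\[
T_j=\left(\binom{c_3}{\alpha-\beta}\right),\qquad j-c_2<\alpha<c_1,\quad0\leq\beta\leq j-c_3 ,
\]
which has at least as many columns as rows. Passing from $j$ to $j+1$ removes a row and adds a column, and it keeps the same sequence of diagonals.

Suppose that $T_j$ has $U$ rows. After reversing the columns, Lemma~\ref{lem:hankel} shows that the greatest common divisor of its minors of size $U-i$ is $|G_{j+i}(\c)|$. The invariant factors of $G_j(\c)$ are therefore the ratios $|G_{j+i}(\c)|/|G_{j+i+1}(\c)|$ for $i\geq0$. By Theorem~\ref{thm:A} and \eqref{eq:three}, these ratios equal $g_{\omega+2i}$.
\end{proof}

For the second part we use Wilson's theorem \cite{Wil90}. It states that for $0\leq b\leq j\leq l-b$, the inclusion matrix of $b$-subsets in $j$-subsets of an $l$-set has a diagonal form with entries $\binom{j-i}{b-i}$, of multiplicity $\binom li-\binom l{i-1}$, for $0\leq i\leq b$.

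\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
By Lemma~\ref{lem:dual} and \eqref{eq:lambda}, we must prove the following for products of socle degree at most $2p^2-2$: for all $\omega\geq0$ and $a\geq1$, the number of summands $\O/p^a\O$ of $C_\omega(\delta_{c_1}\cdots\delta_{c_n})$ is $\lambda_{p,a}(\prod_i\gamma_p(c_i))$. This holds whenever $C_\omega=0$, by Proposition~\ref{prop:main} and the non-negativity of the $\nu_{q,a}$.

\textbf{Claim 1.} The assertion holds in each of the following cases:
\begin{enumerate}
\item[(i)] $c_1-1\geq\sum_{i>1}(c_i-1)$;
\item[(ii)] $n=3$;
\item[(iii)] $\c=(c,2,\ldots,2)$.
\end{enumerate}

\textit{Proof of Claim 1.} In case (i), $A_\c/(\ell)\cong A_{(c_2,\ldots,c_n)}$ has no torsion. Case (ii) follows from part (1) and \eqref{eq:three}, because $\dist_q(\c)\leq q-2$ forces $\sigma\geq2q-1$ and hence $q=p$.

In case (iii), let $l:=n-1$ and $\omega=\sigma+1-2j$. The group $G_j(\c)$ is the torsion in the cokernel of $c!$ times the inclusion matrix of $(j-c)$-subsets in $j$-subsets of an $l$-set. By Wilson's theorem, each occurrence of $[h]_t$ in $[2]_t^l$ for which $z:=(h-c-1-\omega)/2$ is a non-negative integer contributes a cyclic group of order $(z+1)\cdots(z+c)$. Here $z+c\leq j<p^2$. Write $c=bp+s$ with $1\leq s\leq p$. The valuation of this order is $b+1$ if $z\bmod p\geq p-s$, and it is $b$ otherwise.

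On the other side, $\lambda_{p,b+1}(\gamma_p(c)[h]_t)$ and, for $b\geq1$, $\lambda_{p,b}(\gamma_p(c)[h]_t)$ are the coefficients of $t^\omega$ in
\[
\frac{t^{h-p(b+1)}[s]_t}{t^p-t^{-p}}=\sum_{z\bmod p\,\geq\,p-s}t^{h-c-1-2z}
\qquad\text{and}\qquad
\frac{t^{h-pb}[p-s]_t}{t^p-t^{-p}}=\sum_{z\bmod p\,<\,p-s}t^{h-c-1-2z},
\]
respectively, where $z\geq0$. We have dropped the terms coming from $t^{-h}$, since they have only negative exponents. The two counts agree.

\textbf{Claim 2.} The general case follows from Claim 1.

\textit{Proof of Claim 2.} Let $X_1,X_p,X_{p^2},\ldots$ be indeterminates with $\deg X_Q=Q$. Define polynomials $f_c$ by $f_1=1$, $f_{-c}=-f_c$, and
\[
f_{c+Q}=X_Qf_c-f_{c-Q}\qquad\text{for }1\leq c\leq(p-1)Q .
\]
If $c-1=\sum_Qd_QQ$ is the base $p$ expansion, then $f_c$ equals $\prod_QX_Q^{d_Q}$ plus terms of lower degree. By Proposition~\ref{prop:green} and Lemma~\ref{lem:char}, there are ring homomorphisms sending $f_c$ to $\delta_c\in K$ and to $\gamma_p(c)$. Both sides of the assertion are additive. So it suffices to show that the products of the $f_c$ of types (i)--(iii) and degree at most $2p^2-2$ span all polynomials of degree at most $2p^2-2$.

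By induction on the degree, it is enough to realize each monomial $X_{p^2}^hX_p^kX_1^l$ of degree at most $2p^2-2$ as the leading term of such a product. The following choices do this:
\[
\begin{array}{lll}
h=1: & f_{p^2+1}\,f_{p+1}^k\,f_2^l & \text{(type (i))},\\[2pt]
h=0,\ k<p: & f_{pk+1}\,f_2^l & \text{(type (iii))},\\[2pt]
h=0,\ k\geq p,\ l\geq p-1: & f_{p^2}\,f_{p+1}^{k-p+1}\,f_2^{l-p+1} & \text{(type (i))},\\[2pt]
h=0,\ k\geq p,\ l<p-1: & f_{p(p-1)+l+1}\,f_{p(k-p)+1}\,f_{p+1} & \text{(type (ii))}.
\end{array}
\]
This completes the proof.
\end{proof}

\end{document}
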